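\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\let\ge\geqslant
\let\le\leqslant
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathrm e}
\newcommand{\bbf}{{\boldsymbol f}}
\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}

\begin{document}

\title[Mahler functions with meromorphic arguments]{Algebraic independence of Mahler functions\\ with meromorphic arguments}
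\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Mahler functions, of any degrees and in any bases, composed with meromorphic functions $x_1,\dots,x_n$ on a Riemann surface $X$. Suppose that no $x_j$ is bounded by $1$, and that no two arguments used with multiplicatively dependent bases satisfy $|x_j|^a=|x_l|^b$ with positive integers $a,b$. We prove that every algebraic relation among the composite functions, over the field of all meromorphic functions on $X$, comes from relations over $\C(z)$ at a single argument. We deduce an Ax--Schanuel inequality for any number of arguments that can be continued out of the unit polydisc. The proof magnifies a relation near the unit circle until its coefficients become entire functions of exponential type.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Let $k\ge2$ be an integer. A power series $f(z)\in\C[[z]]$ is a \emph{Mahler function in base $k$}, or a \emph{$k$-Mahler function}, if
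\begin{equation}
\label{eq-mahler}
a_0(z)f(z)+a_1(z)f(z^k)+\dots+a_d(z)f(z^{k^d})=0
\end{equation}
for some polynomials $a_0(z),\dots,a_d(z)$, not all zero. Generating functions of automatic sequences are the best known examples. Every Mahler function converges near $0$ and is meromorphic in the unit disc. By a theorem of Rand\'e \cite{R1992} (see also \cite{BCR2013}), it is either rational or has the unit circle as a natural boundary.

Brent, Coons and Zudilin \cite{BCZ2016} showed that the behaviour of a Mahler function at this boundary can be used to prove algebraic independence. For the solution $F(z)=1+z+z^2+z^5+\cdots$ of
\begin{equation}
\label{Fdefn}
F(z)=(1+z+z^2)F(z^4)-z^4F(z^{16}),
\end{equation}
they proved in this way that $F(z)$, $F(z^4)$, $F'(z)$ and $F'(z^4)$ are algebraically independent over $\C(z)$. Coons \cite{C2017} used radial asymptotics to obtain independence over the meromorphic functions, for Mahler functions whose base and eigenvalues are multiplicatively independent.

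The general results obtained since then rest on other methods. Adamczewski and Bell \cite{AB2017} proved that a Mahler function in two multiplicatively independent bases is rational; another proof is due to Sch\"afke and Singer \cite{SS2019}. Using difference Galois theory, Adamczewski, Dreyfus and Hardouin \cite{ADH2021} proved that an irrational Mahler function and all its derivatives are algebraically independent over $\C(z)$. With Wibmer \cite{ADHW2024}, they proved that irrational Mahler functions in multiplicatively independent bases are algebraically independent. Finally, for series with algebraic coefficients, Adamczewski and Faverjon \cite{AF2026a,AF2026b} proved by Mahler's method that the algebras of values attached to pairs (base, algebraic point) are linearly disjoint, provided any two pairs have multiplicatively independent bases or points. They deduced that the algebras of Mahler functions in pairwise multiplicatively independent bases are linearly disjoint over $\overline\Q(z)$.

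These results suggest that Mahler functions satisfy no functional equations other than those they are built from. We prove a theorem of this kind in which both the arguments and the coefficients of the equation are meromorphic functions on an arbitrary Riemann surface.

Call two nonconstant meromorphic functions $x$ and $y$ \emph{commensurable} if $x^a=\gamma y^b$ for some positive integers $a,b$ and some constant $\gamma$ with $|\gamma|=1$. Call pairs $(k_1,x_1),\dots,(k_n,x_n)$ \emph{unrelated} if, whenever $j\ne l$, either $k_j$ and $k_l$ are multiplicatively independent or $x_j$ and $x_l$ are not commensurable.

\begin{theorem}
\label{funcs}
Let $K$ be the field of meromorphic functions on a connected Riemann surface $X$. Let $x_1,\dots,x_n\in K$ be nonconstant functions, none of which maps $X$ into the open unit disc, and let $\Omega$ be a connected component of the set where $|x_j|<1$ for all $j$. Suppose that $(k_1,x_1),\dots,(k_n,x_n)$ are unrelated. For each $j$, let $f_{j,1},\dots,f_{j,r_j}$ be $k_j$-Mahler functions.
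\begin{enumerate}
\item[(a)] If each of these $n$ families is linearly independent over $\C(z)$, then the $r_1\cdots r_n$ products $f_{1,\mu_1}(x_1)\cdots f_{n,\mu_n}(x_n)$ on $\Omega$ are linearly independent over~$K$.
\item[(b)] If each family is algebraically independent over $\C(z)$, then the $r_1+\dots+r_n$ functions $f_{j,\mu}(x_j)$ on $\Omega$ are algebraically independent over $K$.
\end{enumerate}
\end{theorem}

\noindent
Neither hypothesis can be dropped. If $x_j$ maps $X$ into the disc, then $f(x_j)$ lies in $K$. Commensurable arguments can produce relations even when they are multiplicatively independent, as we show in Section~\ref{s5}.

Derivatives of $k$-Mahler functions are $k$-Mahler. So Theorem~\ref{funcs} and the result of \cite{ADH2021} quoted above give the following.

\begin{corollary}
\label{derivs}
In the setting of Theorem~\textup{\ref{funcs}}, let $f_j$ be an irrational $k_j$-Mahler function for each $j$. Then the functions $f_j^{(m)}(x_j)$, where $1\le j\le n$ and $m\ge0$, are algebraically independent over $K$.
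\end{corollary}

For an example of Theorem~\ref{funcs}, let $x$ run through
\[
t,\qquad \frac{t(2t-1)}{2-t},\qquad e^t-1,\qquad \sin t.
\]
These functions have different zero sets, so no two are commensurable. With \cite{BCZ2016}, we find that the sixteen functions $F(x)$, $F(x^4)$, $F'(x)$, $F'(x^4)$ near $t=0$ are algebraically independent over the field of all meromorphic functions on $\C$. The first two arguments both have modulus $1$ on the unit circle, so they cannot be separated by the position of their singularities.

Theorem~\ref{funcs} is a statement of Ax--Lindemann type. Its proof also gives an analogue of Ax's inequality \cite{Ax1971} for the exponential function, in which the arguments may themselves involve Mahler functions. Say that a family $(x_j)$ of nonconstant holomorphic germs at $0\in\C$, with $|x_j(0)|<1$, \emph{escapes} if we can write $x_j=y_j\circ\varphi$, where $\varphi$ is a holomorphic germ into a connected Riemann surface $X$, the $y_j$ are meromorphic on $X$, and at least one $y_j$ does not map $X$ into the open unit disc. A single germ always escapes.

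\begin{theorem}
\label{schanuel}
Let $x_1,\dots,x_n$ be nonconstant holomorphic germs at $0$ with $|x_j(0)|<1$. Suppose that $(k_1,x_1),\dots,(k_n,x_n)$ are unrelated and that every nonempty subfamily of the $x_j$ escapes. For each $j$, let $f_{j,1},\dots,f_{j,r_j}$ be $k_j$-Mahler functions that are algebraically independent over $\C(z)$. Then
\[
\trdeg_\C\C\bigl(x_j,\,f_{j,\mu}(x_j):1\le j\le n,\ 1\le\mu\le r_j\bigr)\ge r_1+\dots+r_n+1.
\]
\end{theorem}

\noindent
We expect the inequality to hold without the hypothesis on escaping, but we have not proved this.

The proofs of these two theorems use neither Galois theory nor transcendence theory. As in \cite{BCZ2016}, we take a hypothetical relation to the unit circle and study its leading part. We do so near a typical point of the circle rather than at a root of unity, and we need no asymptotics for the individual functions. To state the result, call a column vector $\bbf(z)$ of power series a \emph{$k$-Mahler vector} if its coordinates are linearly independent over $\C(z)$ and their $\C(z)$-span is stable under $z\mapsto z^k$. The coordinates of a tensor product of such vectors are the products considered in Theorem~\ref{funcs}(a). We write $\ee(s):=\exp(2\pi is)$.

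\begin{theorem}
\label{asymptotics}
For $1\le j\le n$, let $\bbf_j$ be a $k_j$-Mahler vector, and let $\tau_j(t)$ be holomorphic near $0$ and real for real $t$, with $\tau_j'(0)>0$. Suppose that, whenever $j\ne l$, either $k_j$ and $k_l$ are multiplicatively independent or $\tau_j'/\tau_l'$ is not a rational constant. Suppose also that
\begin{equation}
\label{relation}
\bc(t)\bigotimes_{j=1}^n\bbf_j\bigl(\ee(\tau_j(t))\bigr)=0
\end{equation}
for small $t$ with $\Im t>0$, where $\bc(t)$ is a nonzero row vector holomorphic near $0$. Then there are positive numbers $a_j$ with $a_j/a_l\notin\Q$ for $j\ne l$, real numbers $b_j$, and a nonzero row vector $\bg(s)$ of entire functions of exponential type, such that
\begin{equation}
\label{limitrelation}
\bg(s)\bigotimes_{j=1}^n\bbf_j\bigl(\ee(a_js+b_j)\bigr)=0\qquad(\Im s>0).
\end{equation}
\end{theorem}

Theorem~\ref{asymptotics} is proved in Section~\ref{s2}. In Section~\ref{s3} we derive Theorems~\ref{funcs} and~\ref{schanuel} from it and from Theorem~\ref{lines}, which says that \eqref{limitrelation} is impossible. Section~\ref{s4} contains the proof of Theorem~\ref{lines}, which uses the incommensurable periods $1/a_j$ to eliminate the factors one at a time. In Section~\ref{s5} we discuss commensurable arguments and the limits of the method.

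The rescaling in Section~\ref{s2} is in the spirit of Zalcman's lemma \cite{Z1975}. Magnifying an object in order to separate two multiplicatively independent bases is a familiar idea in ergodic theory, going back to Furstenberg; see Hochman and Shmerkin \cite{HS2012}.

\section{Rescaling at the unit circle and asymptotics}
\label{s2}

This section is devoted to Theorem~\ref{asymptotics}. The functional equations allow us to replace each $\tau_j$ in \eqref{relation} by $k_j^m\tau_j$, at the price of new coefficients. Our task is to find a point near which these coefficients, suitably rescaled, converge.

Throughout, $\|\cdot\|$ denotes the Euclidean norm or the associated operator norm. We begin with standard facts.

\begin{lemma}
\label{lem:vectors}
The $k$-Mahler functions form a ring closed under differentiation. Any finite family of them that is linearly independent over $\C(z)$ can be completed to a $k$-Mahler vector. Every $k$-Mahler vector $\bbf$ satisfies
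\begin{equation}
\label{system}
q(z)\bbf(z)=A(z)\bbf(z^k),
\end{equation}
where $q$ is a nonzero polynomial and $A$ is a polynomial matrix with $\det A\ne0$.
\end{lemma}

\begin{proof}
A power series satisfies an equation \eqref{eq-mahler} if and only if it lies in a finite-dimensional $\C(z)$-subspace of $\C((z))$ that is stable under $z\mapsto z^k$. Sums and products of such spaces are of the same kind, and so is the space spanned by the elements of such a space and their derivatives. This gives the first claim. For the second, complete the family to a basis of the span of its iterates under $z\mapsto z^k$, using those iterates.

Let $\bbf$ be a $k$-Mahler vector, so that $\bbf(z^k)=B(z)\bbf(z)$ with $B$ rational. Suppose that $\bp(z)\bbf(z^k)=0$ for a polynomial row vector $\bp$, and write $\bp(z)=\sum_{h=0}^{k-1}z^h\bp_h(z^k)$. Sorting exponents modulo $k$ gives $\bp_h\bbf=0$ for each $h$, so $\bp=0$. Hence $B$ is invertible, and clearing the denominators of $B^{-1}$ gives \eqref{system}.
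\end{proof}

Put $A^{(m)}(z):=A(z)A(z^k)\cdots A(z^{k^{m-1}})$, and define $q^{(m)}$ in the same way. Then
\begin{equation}
\label{iterate}
q^{(m)}(z)\bbf(z)=A^{(m)}(z)\bbf(z^{k^m}).
\end{equation}

\begin{lemma}
\label{lem:bounds}
There is a constant $C$ such that, for all $\tau\in\C$ and $m\ge1$,
\begin{equation}
\label{upper}
\log\|A^{(m)}(\ee(\tau))\|\le Cm+Ck^m|\Im\tau|.
\end{equation}
For almost every real $u$, the matrices $A^{(m)}(\ee(u))$ are invertible, and there is a constant $C_u$ such that, for all $m\ge1$,
\begin{equation}
\label{lower}
\log\|A^{(m)}(\ee(u))^{-1}\|\le C_um^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $A$ is a polynomial, $\log\|A(\ee(k^h\tau))\|$ is at most a constant times $1+k^h|\Im\tau|$. Summing over $0\le h<m$ gives \eqref{upper}.

Let $\beta$ be a zero of $\det A$. The set of $u\in[0,1]$ with $|\ee(k^hu)-\beta|<e^{-h}$ has measure $O(e^{-h})$. By the Borel--Cantelli lemma, almost every $u$ lies in only finitely many of these sets. Also, for almost every $u$, none of the numbers $\ee(k^hu)$ equals $\beta$. Thus, for almost every $u$, there is a constant $C'$ with $|\det A(\ee(k^hu))|\ge e^{-C'(h+1)}$ for all $h\ge0$. As $A$ is bounded on the unit circle, Cramer's rule and summation over $h<m$ give \eqref{lower}.
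\end{proof}

The next lemma chooses the scales.

\begin{lemma}
\label{lem:scales}
Let $k_1,\dots,k_n\ge2$ be integers, any two of which are equal or multiplicatively independent. Let $\lambda_1,\dots,\lambda_n$ be positive numbers with $\lambda_j/\lambda_l\notin\Q$ whenever $j\ne l$ and $k_j=k_l$. Then there are real numbers $T_\nu\to+\infty$ and positive integers $m_{j,\nu}$ such that the limits
\[
a_j:=\lim_{\nu\to\infty}\lambda_j\,k_j^{m_{j,\nu}}e^{-T_\nu}
\]
exist, are positive, and satisfy $a_j/a_l\notin\Q$ for $j\ne l$.
\end{lemma}

\begin{proof}
Let $L$ be the smallest subspace of $\R^n$ that is defined over $\Q$ and contains $(1/\log k_1,\dots,1/\log k_n)$. By Kronecker's theorem, for any $\theta\in L$ there are $T_\nu\to+\infty$ and integers $m_{j,\nu}$ such that $T_\nu/\log k_j-m_{j,\nu}\to\theta_j$ for all $j$. These integers are positive for large $\nu$, and $a_j=\lambda_jk_j^{-\theta_j}$.

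Let $j\ne l$. If $k_j=k_l$, then $\theta_j=\theta_l$ on $L$, so $a_j/a_l=\lambda_j/\lambda_l$ is irrational. If $k_j\ne k_l$, the projection of $L$ to the coordinates $j,l$ is defined over $\Q$ and contains a vector of irrational slope, so it is $\R^2$. Hence the linear form $\theta_j\log k_j-\theta_l\log k_l$ is nonzero on $L$, and $a_j/a_l$ is rational only on countably many affine hyperplanes of $L$. Almost every $\theta\in L$ therefore has the required property.
\end{proof}

The main step is the choice of the centre of magnification.

\begin{lemma}
\label{lem:centre}
Let $t_0\in\R$, $\rho>0$ and $T_\nu\to+\infty$. Let $\bc_\nu(t)$ be vectors of a fixed length, holomorphic near the disc $|t-t_0|\le2\rho$. Suppose that, for some constant $C>0$,
\begin{equation}
\label{twobounds}
\log\|\bc_\nu(t)\|\le CT_\nu^2+Ce^{T_\nu}|\Im t|
\qquad\text{and}\qquad
\log\|\bc_\nu(t_0)\|\ge-CT_\nu^2
\end{equation}
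for all $\nu$ and all $t$ in this disc. Then there are real numbers $t_\nu\to t_0$ such that a subsequence of
\[
\bg_\nu(s):=\frac{\bc_\nu(t_\nu+e^{-T_\nu}s)}{\|\bc_\nu(t_\nu)\|}
\]
converges, locally uniformly on $\C$, to a nonzero vector of entire functions of exponential type.
\end{lemma}

\begin{proof}
Write $T=T_\nu$. Let $t_\nu$ be a point of the real interval $[t_0-2\rho,t_0+2\rho]$ that maximises
\[
\log\|\bc_\nu(t)\|-\bigl(e^T|t-t_0|\bigr)^{1/2}.
\]
Comparing with $t=t_0$ and using \eqref{twobounds}, we get
\[
-CT^2+\bigl(e^T|t_\nu-t_0|\bigr)^{1/2}\le\log\|\bc_\nu(t_\nu)\|\le CT^2.
\]
Hence $t_\nu\to t_0$ and $\log\|\bc_\nu(t_\nu)\|\ge-CT^2$. In particular, for large $\nu$, the vector $\bg_\nu$ is holomorphic near the disc $|s|\le R:=\rho e^T$.

For real $s$ in this disc, put $t=t_\nu+e^{-T}s$. The choice of $t_\nu$ gives
\[
\log\|\bg_\nu(s)\|\le\bigl(e^T|t-t_0|\bigr)^{1/2}-\bigl(e^T|t_\nu-t_0|\bigr)^{1/2}\le|s|^{1/2}.
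\]
On the circle $|s|=R$ we have, for large $\nu$,
\[
\log\|\bg_\nu(s)\|\le2CT^2+C|\Im s|\le|s|^{1/2}+C|\Im s|.
\]
With the principal branch of the square root, the function
\[
H(s):=\sqrt2\,\Re\sqrt{-is}+C\Im s
\]
is harmonic for $\Im s>0$ and continuous for $\Im s\ge0$. Since $|\arg\sqrt{-is}|\le\pi/4$, it satisfies $H(s)\ge|s|^{1/2}+C\Im s$. Thus the subharmonic function $\log\|\bg_\nu\|$ is at most $H$ on the boundary of the upper half of the disc, and so also inside it. The lower half is treated in the same way. Therefore
\[
\log\|\bg_\nu(s)\|\le\sqrt2\,|s|^{1/2}+C|\Im s|\qquad(|s|\le R).
\]
By Montel's theorem, a subsequence converges to an entire vector $\bg$ that obeys the same bound. It is nonzero because $\|\bg_\nu(0)\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{asymptotics}}]
A $k$-Mahler vector is also a Mahler vector in any base that is a power of $k$. So we may assume that multiplicatively dependent bases $k_j$ are equal. Let $A_j$ be the matrix attached to $\bbf_j$ in \eqref{system}. Choose $\rho>0$ so that $\bc$ and the $\tau_j$ are holomorphic near the disc $|t|\le3\rho$ and $\Re\tau_j'>0$ on it. On this disc, $\Im\tau_j(t)$ has the sign of $\Im t$ and is $O(|\Im t|)$. Relation \eqref{relation} holds on its upper half by analytic continuation.

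We choose a real $t_0\in(-\rho,\rho)$ such that
\begin{enumerate}
\item[(a)] $\bc(t_0)\ne0$;
\item[(b)] for each $j$, the bound \eqref{lower} holds for $A_j$ at $u=\tau_j(t_0)$; and
\item[(c)] $\tau_j'(t_0)/\tau_l'(t_0)\notin\Q$ whenever $j\ne l$ and $k_j=k_l$.
\end{enumerate}
Almost every $t_0$ will do. For (b) this follows from Lemma~\ref{lem:bounds}, since $\tau_j$ is a diffeomorphism on the real diameter. In (c), the analytic function $\tau_j'/\tau_l'$ is either nonconstant or an irrational constant, so only countably many points are excluded.

Apply Lemma~\ref{lem:scales} with $\lambda_j=\tau_j'(t_0)$, and put $Q_{j,\nu}:=k_j^{m_{j,\nu}}$. Then $Q_{j,\nu}=O(e^{T_\nu})$ and $m_{j,\nu}=O(T_\nu)$. Define
\[
\bc_\nu(t):=\bc(t)\bigotimes_{j=1}^nA_j^{(m_{j,\nu})}\bigl(\ee(\tau_j(t))\bigr).
\]
By \eqref{relation} and \eqref{iterate},
\begin{equation}
\label{pushed}
\bc_\nu(t)\bigotimes_{j=1}^n\bbf_j\bigl(\ee(Q_{j,\nu}\tau_j(t))\bigr)=0\qquad(|t|<3\rho,\ \Im t>0).
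\end{equation}
The first inequality of \eqref{twobounds} follows from \eqref{upper}, and the second from (a) and (b). Lemma~\ref{lem:centre} thus provides real points $t_\nu\to t_0$ and a limit $\bg$.

Passing to a further subsequence, we may assume that each of the unimodular numbers $\ee(Q_{j,\nu}\tau_j(t_\nu))$ converges, say to $\ee(b_j)$. For every $s\in\C$ we have
\[
Q_{j,\nu}\bigl(\tau_j(t_\nu+e^{-T_\nu}s)-\tau_j(t_\nu)\bigr)\longrightarrow a_js.
\]
Now fix $s$ with $\Im s>0$ such that no $\ee(a_js+b_j)$ is a pole of $\bbf_j$. Put $t=t_\nu+e^{-T_\nu}s$ in \eqref{pushed}, divide by $\|\bc_\nu(t_\nu)\|$, and let $\nu\to\infty$. This gives \eqref{limitrelation}.
\end{proof}

\section{Algebraic independence of $f_1(x_1),\dots,f_n(x_n)$}
\label{s3}

Here we prove Theorems~\ref{funcs} and~\ref{schanuel}, assuming the following result. It is stated more generally than we need, because the extra generality carries the induction in Section~\ref{s4}. Let $\cE$ be the field of quotients of entire functions of exponential type.

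\begin{theorem}
\label{lines}
For $1\le j\le n$, let $\bbf_j$ be a $k_j$-Mahler vector, let $a_j>0$, and let $b_j\in\R$. Suppose that, whenever $j\ne l$, either $a_j/a_l\notin\Q$, or else $a_j=a_l$, $k_j=k_l$ and $b_j-b_l\notin\Q$. Then the coordinates of
\[
\bigotimes_{j=1}^n\bbf_j\bigl(\ee(a_js+b_j)\bigr)\qquad(\Im s>0)
\]
are linearly independent over $\cE$.
\end{theorem}

Theorems~\ref{asymptotics} and~\ref{lines} together show that no relation \eqref{relation} exists under the hypotheses of Theorem~\ref{asymptotics}. To apply this on a Riemann surface, we need a good boundary point.

\begin{lemma}
\label{lem:boundary}
Let $x_1,\dots,x_n$ be nonconstant meromorphic functions on a connected Riemann surface $X$. Let $\Omega\ne X$ be a connected component of the set where all $|x_j|<1$. Then there are a point $P\in\partial\Omega$, a local coordinate $t$ vanishing at $P$, and a nonempty set $I\subseteq\{1,\dots,n\}$ such that
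\begin{enumerate}
\item[(a)] $|x_j(P)|<1$ for $j\notin I$;
\item[(b)] $x_j=\ee(\tau_j(t))$ for $j\in I$, where $\tau_j$ is holomorphic near $0$, is real for real $t$, and has $\tau_j'(0)>0$; and
\item[(c)] all points near $P$ with $\Im t>0$ lie in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\partial\Omega$ is nonempty, and $\max_j|x_j|=1$ on it. It is also uncountable. Indeed, removing a countable closed set does not disconnect $X$, so otherwise $\Omega$ would equal $X\setminus\partial\Omega$. Then $|x_j|\le1$ on $X$ for all $j$, with equality somewhere for some $j$, contrary to the maximum principle.

We may therefore choose $P\in\partial\Omega$ that is neither a critical point of any $x_j$ nor an isolated point of any of the sets $\{|x_j|=|x_l|=1\}$. Let $I$ be the set of $j$ with $|x_j(P)|=1$; then (a) holds. Fix $l\in I$ and define the coordinate $t$ by $x_l=x_l(P)\,\ee(t)$.

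For $j\in I$, write $x_j=\ee(\tau_j(t))$, so that $\tau_j'(0)\ne0$. On the real axis, $\Im\tau_j$ is real analytic, and its zeros accumulate at $0$ by the choice of $P$. Hence $\tau_j$ is real for real $t$. Points of $\Omega$ come arbitrarily close to $P$, and at these points both $\Im t$ and $\Im\tau_j(t)$ are positive. This forces $\tau_j'(0)>0$ and proves (b).

Finally, a small upper half-disc in the coordinate $t$ is connected, meets $\Omega$, and lies in the set where all $|x_j|<1$. This gives (c).
\end{proof}

\begin{proposition}
\label{prop:exit}
In the situation of Lemma~\textup{\ref{lem:boundary}}, suppose that $(k_1,x_1),\dots,(k_n,x_n)$ are unrelated. Let $K_I$ be the field of functions on $\Omega$ generated by the meromorphic functions on $X$ and by all $f(x_l)$, where $l\notin I$ and $f$ is a Mahler function. If $\bbf_j$ is a $k_j$-Mahler vector for each $j\in I$, then the coordinates of $\bigotimes_{j\in I}\bbf_j(x_j)$ are linearly independent over $K_I$.
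\end{proposition}

\begin{proof}
Mahler functions are meromorphic in the unit disc. So, by Lemma~\ref{lem:boundary}(a) and (c), every element of $K_I$ agrees on a small upper half-disc with a function meromorphic at $t=0$. This function is nonzero if the element is, since $\Omega$ is connected. After multiplication by a power of $t$, a nontrivial relation over $K_I$ thus gives a relation of the form \eqref{relation} for the indices in $I$.

Suppose that $\tau_j'/\tau_l'=b/a$ identically, with positive integers $a,b$. Then $a\tau_j-b\tau_l$ is a real constant, so $x_j^a=\gamma x_l^b$ with $|\gamma|=1$, near $P$ and hence on $X$. Since the pairs are unrelated, the hypotheses of Theorem~\ref{asymptotics} are satisfied. Its conclusion contradicts Theorem~\ref{lines}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{funcs}}]
By Lemma~\ref{lem:vectors}, part (b) follows from part (a) applied to monomials, and in (a) we may assume that each family forms a Mahler vector $\bbf_j$. We use induction on $n$, the case $n=0$ being trivial.

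For $n\ge1$ we have $\Omega\ne X$, so Proposition~\ref{prop:exit} applies. View a linear relation over $K$ among the coordinates of $\bigotimes_{j=1}^n\bbf_j(x_j)$ as a relation over $K_I$ among the coordinates of $\bigotimes_{j\in I}\bbf_j(x_j)$. All of its coefficients vanish on $\Omega$. Each coefficient is a $K$-linear combination of the coordinates of $\bigotimes_{l\notin I}\bbf_l(x_l)$. By analytic continuation, it vanishes on the component containing $\Omega$ of the set where $|x_l|<1$ for all $l\notin I$. By the induction hypothesis these combinations are trivial, and hence so is the original relation.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{schanuel}}]
We again use induction on $n$. Since the whole family escapes, we can write $x_j=y_j\circ\varphi$ as in the definition. The pairs $(k_j,y_j)$ are unrelated. Let $\Omega$ be the component containing $\varphi(0)$ of the set where all $|y_j|<1$; then $\Omega\ne X$. Composition with the nonconstant germ $\varphi$ embeds the field of meromorphic functions on $\Omega$ in the field of meromorphic germs at $0$.

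Apply Proposition~\ref{prop:exit} to the $y_j$, with Mahler vectors that contain any given finite sets of monomials in the $f_{j,\mu}$. We obtain a nonempty set $I$ such that the functions $f_{j,\mu}(x_j)$ with $j\in I$ are algebraically independent over the field
\[
\C\bigl(x_1,\dots,x_n,\ f_{l,\mu}(x_l):l\notin I,\ 1\le\mu\le r_l\bigr).
\]
This field has transcendence degree at least $1+\sum_{l\notin I}r_l$ over $\C$. If $I=\{1,\dots,n\}$, this holds because $x_1$ is nonconstant; otherwise it holds by induction. Adding $\sum_{j\in I}r_j$ gives the theorem.
\end{proof}

\section{Linear algebra and rotations}
\label{s4}

It remains to prove Theorem~\ref{lines}. We use Theorem~\ref{asymptotics}, but nothing from Section~\ref{s3}. Note that the field $\cE$ is stable under translations of $s$. Exponential type enters through the following lemma.

\begin{lemma}
\label{lem:periodic}
Let $a>0$, and let $\phi_1,\dots,\phi_r$ be meromorphic functions on the upper half-plane with period $1/a$. If they are linearly dependent over $\cE$, then they are linearly dependent over $\C(\ee(as))$.
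\end{lemma}

\begin{proof}
Take a relation over $\cE$ with as few nonzero coefficients as possible, one of them equal to $1$. Translating by $1/a$ and subtracting gives a shorter relation, which must be trivial. So each coefficient has period $1/a$, and can be written as $\psi(\ee(as))$ with $\psi$ meromorphic on $\C^*$.

Suppose that $\psi$ is nonconstant, and write $\psi(\ee(as))=g(s)/h(s)$ with $g$ and $h$ entire of exponential type. For $\lambda\in\C$, Jensen's formula shows that $g-\lambda h$ has at most $C_\lambda R$ zeros in $|s|\le R$, for large $R$. If $\psi$ takes the value $\lambda$ at $N$ distinct points, then by periodicity there are at least $NaR$ such zeros, for large $R$. Hence $\psi$ takes each value $\lambda$ only finitely often. By Picard's theorem, $\psi$ is meromorphic at $0$ and $\infty$, so it is rational.
\end{proof}

We can now treat a single Mahler vector.

\begin{lemma}
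\label{lem:single}
The coordinates of a Mahler vector $\bbf$ are linearly independent over the field of meromorphic germs at any point $\ee(u)$ of the unit circle.
\end{lemma}

\begin{proof}
Otherwise, Theorem~\ref{asymptotics} with $n=1$ and $\tau_1(t)=u+t$ shows that the coordinates of $\bbf(\ee(as+b))$ are linearly dependent over $\cE$ for some $a>0$ and $b\in\R$. By Lemma~\ref{lem:periodic}, they are dependent over $\C(\ee(as))$. Putting $z=\ee(as+b)$ contradicts the definition of a Mahler vector.
\end{proof}

Next we consider rotated copies of Mahler vectors in one base. The degree reduction in the proof is the usual one for sections of Mahler functions; compare Becker \cite{B1994}. We use it to move the rotations off the unit circle.

\begin{lemma}
\label{lem:rotations}
Let $\bbf_1,\dots,\bbf_n$ be $k$-Mahler vectors. Let $\gamma_1,\dots,\gamma_n\in\C^*$ be such that no quotient $\gamma_j/\gamma_l$ with $j\ne l$ is a root of unity. Then the coordinates of $\bigotimes_j\bbf_j(\gamma_jz)$ are linearly independent over $\C(z)$.
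\end{lemma}

\begin{proof}
For $\xi=(\xi_1,\dots,\xi_n)\in(\C^*)^n$, put $\xi^k:=(\xi_1^k,\dots,\xi_n^k)$ and
\[
\bF_\xi(z):=\bigotimes_{j=1}^n\bbf_j(\xi_jz),\qquad A_\xi(z):=\bigotimes_{j=1}^nA_j(\xi_jz),
\]
with $A_j$ as in \eqref{system}. Then $A_\xi(z)\bF_{\xi^k}(z^k)$ is a scalar multiple of $\bF_\xi(z)$, and $\det A_\xi\ne0$. Suppose that the lemma fails for $\gamma=(\gamma_1,\dots,\gamma_n)$. Choose $D\ge\sum_j\deg A_j$ so large that $\gamma$ lies in the set
\[
Z:=\bigl\{\xi\in(\C^*)^n:\bp\bF_\xi=0\text{ for some polynomial row }\bp\ne0\text{ with }\deg\bp\le D\bigr\}.
\]

The equation $\bp\bF_\xi=0$ is a system of linear equations in the finitely many coefficients of $\bp$, and the entries of its matrix are polynomials in $\xi$. So $Z$ is defined by the vanishing of minors, and is Zariski closed.

The set $Z$ is also stable under $\xi\mapsto\xi^k$. Indeed, let $\bp$ be as in its definition, and write $\bp(z)A_\xi(z)=\sum_{h=0}^{k-1}z^h\bp_h(z^k)$. This row is nonzero and annihilates $\bF_{\xi^k}(z^k)$. Sorting exponents modulo $k$ gives $\bp_h\bF_{\xi^k}=0$ for every $h$. Some $\bp_h$ is nonzero, and its degree is at most $2D/k\le D$.

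Consequently, some irreducible component $Y$ of $Z$ contains $\gamma^{k^m}$ for infinitely many $m$. For $j\ne l$ the numbers $(\gamma_j/\gamma_l)^{k^m}$ are distinct, so $\xi_j/\xi_l$ is nonconstant on $Y$. The smooth locus of $Y$ is a connected complex manifold. By the open mapping theorem, each of the closed sets $\{|\xi_j|=|\xi_l|\}$ is nowhere dense in it. Hence $Z$ contains a point $\xi$ whose coordinates have distinct moduli, say $|\xi_1|>\dots>|\xi_n|$.

Let $\bp\bF_\xi=0$ be a nontrivial relation at this point, and regard it as a relation among the coordinates of $\bbf_1(\xi_1z)$. Its coefficients are meromorphic across the circle $|z|=1/|\xi_1|$, so they vanish by Lemma~\ref{lem:single}. Each of them is a $\C[z]$-linear combination of the coordinates of $\bigotimes_{j\ge2}\bbf_j(\xi_jz)$. Repeating the argument with $\xi_2,\dots,\xi_n$ gives $\bp=0$, a contradiction.
\end{proof}

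\begin{proof}[Proof of Theorem~\textup{\ref{lines}}]
We use induction on the number of distinct $a_j$, with $n$ arbitrary. If all the $a_j$ are equal, the theorem follows from Lemma~\ref{lem:periodic} and Lemma~\ref{lem:rotations} with $\gamma_j=\ee(b_j)$.

Otherwise, let $\bv(s)$ be the tensor product of the factors with $a_j=a_1$, and let $\bw(s)$ be the tensor product of the others. The vector $\bv$ has period $1/a_1$, and by the case just treated its coordinates are linearly independent over $\cE$. If the theorem fails, there is a nonzero matrix $G(s)$ over $\cE$ with $\bv^TG\bw=0$.

For each pair $j,l$ with $a_j=a_l\ne a_1$, the number $a_j/a_1$ is irrational. So at most one integer $N$ satisfies $b_j-b_l+Na_j/a_1\in\Q$. Choose a positive integer $M$ larger than the absolute values of all these $N$. For $h\ge0$, put
\[
G_h(s):=G(s+hM/a_1),\qquad\bw_h(s):=\bw(s+hM/a_1).
\]
The periodicity of $\bv$ gives
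\begin{equation}
\label{translates}
\bv^TG_h\bw_h=0\qquad(h\ge0).
\end{equation}
The factors of $\bw_h$ have parameters $(a_j,\,b_j+hMa_j/a_1)$. By the choice of $M$, for any distinct $h_1,\dots,h_d$, the factors of $\bw_{h_1}\otimes\dots\otimes\bw_{h_d}$ satisfy the hypotheses of the theorem, with one value of $a_j$ fewer. By induction, the coordinates of this tensor product are linearly independent over $\cE$.

Let $U_h\ne0$ be the column space of $G_h$ over $\cE$. Among the $\cE$-subspaces that contain $U_h$ for infinitely many $h$, choose one, $U$, of least dimension $d$; then $d\ge1$. A proper subspace of $U$ contains $U_h$ for only finitely many $h$. We can therefore choose, one after another, distinct indices $h_1,\dots,h_d$ with $U_{h_m}\subseteq U$, and a column $\bu_m$ of each $G_{h_m}$, such that $\bu_1,\dots,\bu_d$ is a basis of $U$.

Write the vectors $G_{h_1}\bw_{h_1},\dots,G_{h_d}\bw_{h_d}$ in this basis, with coefficients meromorphic on the upper half-plane. Let $\Delta$ be the determinant of the resulting $d\times d$ matrix. By multilinearity, $\Delta$ is an $\cE$-linear combination of the coordinates of $\bw_{h_1}\otimes\dots\otimes\bw_{h_d}$. The coordinate that corresponds to the chosen columns $\bu_1,\dots,\bu_d$ has coefficient $1$. Hence $\Delta\ne0$.

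It follows that $\bu_1$ is a linear combination of the vectors $G_{h_m}\bw_{h_m}$, with meromorphic coefficients. Then \eqref{translates} gives $\bv^T\bu_1=0$. Since $\bu_1$ is a nonzero vector over $\cE$, this contradicts the independence of the coordinates of $\bv$.
\end{proof}

\section{Mahler functions at commensurable and iterated arguments}
\label{s5}

In the theorem of Adamczewski and Faverjon \cite{AF2026b}, two points used with the same base need only be multiplicatively independent. One might hope to weaken the hypothesis of Theorem~\ref{funcs} in the same way, by excluding $x^a=\gamma y^b$ only when $\gamma$ is a root of unity. This is not possible.

\begin{proposition}
\label{prop:example}
Let $f(z)=\sum_{m\ge0}z^{2^m}$. There are $\beta,\gamma$ on the unit circle such that $f(z)$, $f(\beta z)$, $f(\gamma z)$ and $f(\beta\gamma z)$ have pairwise multiplicatively independent arguments and are algebraically independent over $\C(z)$, while
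\[
f(z)-f(\beta z)-f(\gamma z)+f(\beta\gamma z)
\]
is an entire function.
\end{proposition}

\begin{proof}
Put $N_1=1$ and $N_{j+1}=N_j+4^{N_j}$, and let
\[
u=\sum_{j\text{ odd}}2^{-N_j},\qquad v=\sum_{j\text{ even}}2^{-N_j},\qquad\beta=\ee(u),\qquad\gamma=\ee(v).
\]
Each of $u$, $v$ and $u\pm v$ differs from a rational number with denominator $2^{N_j}$ by a nonzero amount that is $o(2^{-N_j})$, so each is irrational. Thus no quotient of two of the numbers $1,\beta,\gamma,\beta\gamma$ is a root of unity. As $f$ is a transcendental $2$-Mahler function, Lemma~\ref{lem:rotations} applied to its powers gives the algebraic independence.

The displayed function equals $\sum_m(1-\beta^{2^m})(1-\gamma^{2^m})z^{2^m}$. If $N_j\le m<N_{j+1}$, then one of $2^mu$ and $2^mv$ lies within $2^{m+1-N_{j+2}}\le2^{1-4^m}$ of an integer. The coefficient of $z^{2^m}$ is therefore $O(2^{-4^m})$, and the series converges on $\C$.
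\end{proof}

The freedom to choose $X$ allows us to treat compositions of Mahler functions. Consider the function $F$ of \eqref{Fdefn}. It is irrational, holomorphic in the unit disc, and increasing and unbounded on $[0,1)$; see \cite[Lemma~1]{BCZ2016}. Put $x_1=t$ on $X_1=\C$. Given $x_j$ on $X_j$, let $X_{j+1}$ be the component of $\{|x_j|<1\}$ containing $0$, and put $x_{j+1}=F(x_j)-1$ on it. By induction, $x_j$ increases from $0$ to $+\infty$ on a real interval in $X_j$ starting at $0$. Applying Corollary~\ref{derivs} on each $X_j$ in turn shows that all the functions $F^{(m)}(x_j)$, with $j\ge1$ and $m\ge0$, are algebraically independent over the field of meromorphic functions on $\C$. The arguments $x_1,\dots,x_n$ also satisfy the hypotheses of Theorem~\ref{schanuel}, and taking $F,F',\dots,F^{(r-1)}$ at each of them gives equality there.

Some restriction such as escaping is needed for our method, which starts from a boundary point across which the arguments are holomorphic. Such a point need not exist. For example, the lacunary Mahler function $g(z)=\sum_{m\ge0}4^{-m-1}z^{2^m}$ is bounded by $1/3$ and has the unit circle as a natural boundary, so the pair $(t,g(t))$ does not escape. Theorem~\ref{schanuel} says nothing about families of this kind, and the arguments given here do not reach the unrestricted Ax--Schanuel inequality for Mahler functions.

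\begin{thebibliography}{99}

\bibitem{AB2017}
B.~Adamczewski and J.\,P.~Bell, \emph{A problem about Mahler functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 1301--1355.

\bibitem{ADH2021}
B.~Adamczewski, T.~Dreyfus, and C.~Hardouin, \emph{Hypertranscendence and linear difference equations}, J. Amer. Math. Soc. \textbf{34} (2021), 475--503.

\bibitem{ADHW2024}
B.~Adamczewski, T.~Dreyfus, C.~Hardouin, and M.~Wibmer, \emph{Algebraic independence and linear difference equations}, J. Eur. Math. Soc. \textbf{26} (2024), 1899--1932.

\bibitem{AF2026a}
B.~Adamczewski and C.~Faverjon, \emph{Mahler's method in several variables and finite automata}, Ann. of Math. (2); arXiv:2012.08283.

\bibitem{AF2026b}
B.~Adamczewski and C.~Faverjon, \emph{Linear disjointness and values of Mahler $M$-functions}, preprint (2026), arXiv:2611.12396.

\bibitem{Ax1971}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

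\bibitem{B1994}
P.-G.~Becker, \emph{$k$-regular power series and Mahler-type functional equations}, J. Number Theory \textbf{49} (1994), 269--286.

\bibitem{BCR2013}
J.\,P.~Bell, M.~Coons, and E.~Rowland, \emph{The rational-transcendental dichotomy of Mahler functions}, J. Integer Seq. \textbf{16} (2013), Article 13.2.10.

\bibitem{BCZ2016}
R.\,P.~Brent, M.~Coons, and W.~Zudilin, \emph{Algebraic independence of Mahler functions via radial asymptotics}, Int. Math. Res. Not. IMRN (2016), no.~2, 571--596; arXiv:1412.7906.

\bibitem{C2017}
M.~Coons, \emph{An asymptotic approach in Mahler's method}, arXiv:1511.07534.

\bibitem{HS2012}
M.~Hochman and P.~Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. (2) \textbf{175} (2012), 1001--1059.

\bibitem{R1992}
B.~Rand\'e, \emph{\'Equations fonctionnelles de Mahler et applications aux suites $p$-r\'eguli\`eres}, Th\`ese, Universit\'e Bordeaux~I, 1992.

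\bibitem{SS2019}
R.~Sch\"afke and M.\,F.~Singer, \emph{Consistent systems of linear differential and difference equations}, J. Eur. Math. Soc. \textbf{21} (2019), 2751--2792.

\bibitem{Z1975}
L.~Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
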